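# A short proof of almost reducibility for Gevrey quasi-periodic cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Chavaudret's theorem that Gevrey quasi-periodic linear systems with Diophantine frequency are almost reducible near constants, in the classical matrix groups and with at most one period doubling. The proof iterates a single step, made of a pigeonhole argument and a contraction. It loses arbitrarily little Gevrey radius, and for every group it keeps the reducible approximation on the original torus.

## 1. Introduction

Let $G$ be one of
$$GL(n,\mathbb C),\quad U(n),\quad GL(n,\mathbb R),\quad SL(n,\mathbb R),\quad Sp(n,\mathbb R),\quad O(n),$$
and let $\mathfrak g$ be its Lie algebra. We call the last four groups *real*. All matrices are $n\times n$, and $\|\cdot\|$ is the operator norm. Put $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $2\mathbb T^d=\mathbb R^d/2\mathbb Z^d$. Fix $\kappa,\tau>0$ and $\omega\in\mathbb R^d$ such that
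$$|m\cdot\omega|\ge \kappa|m|^{-\tau}\qquad (m\in\mathbb Z^d\setminus\{0\}),$$
where $|m|=\sum|m_i|$. Fix a Gevrey index $\sigma\ge1$ and set
$$\|f\|_r=\sup_{\alpha\in\mathbb N^d}\ \frac{r^{\sigma|\alpha|}}{\alpha!^{\sigma}}\ \sup_\theta\|\partial^\alpha f(\theta)\|.$$

A change of variables $B:\mathbb R^d\to G$ turns the system $\dot u=M(\theta)u$, $\dot\theta=\omega$, with $M:\mathbb R^d\to\mathfrak g$, into the system with matrix
$$M^B=B^{-1}MB-B^{-1}\partial_\omega B.$$
This is again $\mathfrak g$-valued. We have $(M^B)^{B'}=M^{BB'}$ and $(M+f)^B=M^B+B^{-1}fB$. If $M^B$ is constant, $M$ is *reducible by $B$*.

**Theorem.** *Let $0<r'<r$ and $A\in\mathfrak g$. There is $\varepsilon_0\in(0,1)$, depending only on $n,d,\kappa,\tau,\sigma,r,r',\|A\|$, with the following property. If $F:\mathbb T^d\to\mathfrak g$ satisfies $\|F\|_r\le\varepsilon_0$, then for every $\varepsilon>0$ there are $H:\mathbb T^d\to\mathfrak g$ and $W:2\mathbb T^d\to G$, with $\|H\|_r$ and $\|W^{\pm1}\|_r$ finite, such that*
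$$H^W\text{ is constant}\qquad\text{and}\qquad\|A+F-H\|_{r'}\le\varepsilon .$$
*For $GL(n,\mathbb C)$ and $U(n)$, the map $W$ is defined on $\mathbb T^d$. For $O(n)$ and $U(n)$, the number $\varepsilon_0$ does not depend on $A$.*

The main theorem of [C1], Theorem 1.1 there, concerns $\sigma=2$ and $r\le1$. For $\|F\|_r\le\varepsilon_0$ and every $\varepsilon>0$, it gives a radius $r_\varepsilon>0$ and Gevrey maps on $2\mathbb T^d$ with
$$(A+F)^{Z_\varepsilon}=\bar A_\varepsilon+\bar F_\varepsilon,\qquad \|\bar F_\varepsilon\|_{r_\varepsilon}\le\varepsilon,\qquad\|Z_\varepsilon-I\|_{r_\varepsilon}\le2\varepsilon_0^{1/2},$$
where $\bar A_\varepsilon$ is reducible by a Gevrey map $2\mathbb T^d\to G$. It adds that $Z_\varepsilon,\bar A_\varepsilon,\bar F_\varepsilon$ are defined on $\mathbb T^d$ if $n=2$ or if $G$ is $GL(n,\mathbb C)$ or $U(n)$. All of this follows from the Theorem with
$$r_\varepsilon=r'=r/2,\qquad Z_\varepsilon=I,\qquad \bar A_\varepsilon=H,\qquad \bar F_\varepsilon=A+F-H.$$

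### Previous results

Eliasson proved analytic almost reducibility near constants, with shrinking radius, for $SL(2,\mathbb R)$ [E1] and for $GL(n,\mathbb R)$ [E2]. Krikorian treated compact groups [K]. The best previous result covering all six groups is Chavaudret's strong almost reducibility theorem [C2]. It keeps a fixed radius $r'<r$ in the analytic and Gevrey classes, by a refinement of the scheme used in [E2, C1]. For real groups with $n>2$, its reducible approximation is obtained on $2\mathbb T^d$.

In dimension two, a more economical scheme comes from Hou and You [HY]; see also [CCYZ, WY]. Quantitative results for $GL(n,\mathbb C)$ are in [GYZ, WXYZ]. The passage from complex to real conjugacies with one period doubling is itself the subject of [C3, CCE].

### What is new

The main contribution is the proof. The statement also improves on [C1, C2] in that $H$ is defined on $\mathbb T^d$ for every group. Three things make the proof short.

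1. **All resonances are labelled at once.** At a suitable scale, resonance is an equivalence relation on the imaginary parts of the eigenvalues. One midpoint formula then gives a rotation that lies in $G$, for all six groups (Lemma 2).
2. **The period may double at every step.** We record only how the conjugacy changes under integer translations. One diagonalization at the end restores period two, with no estimates. This replaces the invariant decompositions, and the bounds on their projections, that [C1, C2] carry through the iteration.
3. **The new error is linear in the old one**, with a factor small enough to absorb the conjugacy. So there is no inner iteration, no lemma on persistence of non-resonance, and no distinction between resonant and non-resonant steps.

Several ideas are borrowed. Rotating resonances away goes back to [MP, E1]. Removing all non-resonant terms in one nonlinear step is the idea of [HY, Lemma 3.1]. The use of a long resonance-free range to preserve the radius appears in [C2], and finding such a range by pigeonhole is standard in multiscale analysis. Our twisted periodicity is a variant of the periodicity properties of [E2, C2], and the recovery of a bounded period has precedents in [K, C3]. As in [WY], one subadditive length measures Fourier decay, truncation and resonances. No result from these papers is used below.

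## 2. Preliminaries

### Norms

Write $e_m(\theta)=e^{2\pi i\,m\cdot\theta}$ and
$$w(m)=\sigma\sum_i(2\pi|m_i|)^{1/\sigma}\qquad(m\in\mathbb R^d).$$
The function $w$ is even and subadditive, with $w(m/2)\le w(m)$ and $|m|\le w(m)^\sigma$. If $f=\sum\hat f(m)e_m$ is $q\mathbb Z^d$-periodic for some integer $q\ge1$, put
$$|f|_s=\sum_m\|\hat f(m)\|e^{sw(m)}\qquad(s\ge0).$$
This norm is submultiplicative, dominates the supremum norm, and does not depend on $q$. Call $f$ *regular* if $|f|_s<\infty$ for all $s$. Trigonometric polynomials are regular, and so are products, exponentials and derivatives of regular maps.

The two families of norms are related by
$$\|f\|_r\le|f|_r,\qquad\text{and}\qquad |f|_s\le c(d,\sigma,r,s)\,\|f\|_r\quad\text{if } s<r \text{ and } q=1. \tag{1}$$
Indeed, $\|e_m\|_r=\prod_i\big(\sup_j t_i^j/j!\big)^\sigma$ with $t_i=r(2\pi|m_i|)^{1/\sigma}$. For $0<u<1$ we have $(1-u)e^{ut}\le\sup_jt^j/j!\le e^t$, so
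$$(1-u)^{\sigma d}e^{urw(m)}\le\|e_m\|_r\le e^{rw(m)}.$$
The upper bound gives the first inequality in (1). For the second, combine the lower bound with $\|\hat f(m)\|\,\|e_m\|_r\le\|f\|_r$, which follows from integration by parts. Then take $ur>s$ and sum over $m\in\mathbb Z^d$.

### Rotations

Let $h(u,v)=v^*Ju$, where $J=I$ for $U(n)$ and $O(n)$, $J$ is the symplectic matrix for $Sp(n,\mathbb R)$, and $J=0$ otherwise. Then $G$ is the stabilizer of $h$ in $GL(n,\mathbb C)$, $GL(n,\mathbb R)$ or $SL(n,\mathbb R)$.

**Lemma 1.** *Let $\mathbb C^n=\bigoplus_{x\in X}E_x$ be an $h$-orthogonal decomposition, indexed by a finite subset $X$ of an abelian group, and let $k_x\in\mathbb R^d$. If $G$ is real, assume $X=-X$, $\overline{E_x}=E_{-x}$ and $k_{-x}=-k_x$. Let $\Phi(\theta)$ act on $E_x$ as the scalar $e_{k_x}(\theta)$. Then $\Phi$ is a homomorphism $\mathbb R^d\to G$. If $A\in\mathfrak g$ preserves each $E_x$, then $A^{\Phi^{\pm1}}$ is the constant $A\mp\partial_\omega\Phi(0)$.*

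*Proof.* Scalars of modulus one on $h$-orthogonal summands preserve $h$. If $G$ is real, $\Phi(\theta)$ commutes with complex conjugation. Its determinant is then real, of modulus one and continuous in $\theta$, hence equal to $1$. The last assertion holds because $A$ commutes with the homomorphism $\Phi$. ∎

### Twists

A *twist of period $q$* is a homomorphism $S:\mathbb Z^d\to G$, $p\mapsto S_p$, that is trivial on $q\mathbb Z^d$. A map $f:\mathbb R^d\to\mathfrak g$ is *$S$-periodic* if
$$f(\theta+p)=S_p^{-1}f(\theta)S_p\qquad(p\in\mathbb Z^d).$$
Such a map is $q\mathbb Z^d$-periodic. A constant is $S$-periodic exactly when it commutes with every $S_p$.

### Parameters

Each step depends on one large number $K$. Set
$$b=(n^2+3)(\sigma\tau+1),\qquad a=16n^2b,\qquad L=K^b,\qquad C=L^{4n^2},$$
so that $K^a=C^4$. Fix $K_*\ge\max(4,1/\kappa)$ such that
$$\sqrt K\ge 8r+(a^2+2a)\log K\qquad\text{for all }K\ge K_*. \tag{2}$$
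From now on $K\ge K_*$.

## 3. Resonances

**Lemma 2.** *Let $q\le K$ be a positive integer, let $\Lambda=q^{-1}\mathbb Z^d$, and let $X\subset\mathbb R$ have at most $n$ elements. There are $N\ge1$ and vectors $k_x\in\frac12\Lambda$, $x\in X$, such that:*

- (a) *$w(k_x)\le2N$ and $|k_x\cdot\omega|\le1+\operatorname{diam}X$;*
- (b) *$|x-y-m\cdot\omega|\ge1/L$ whenever $x,y\in X$, $m\in\Lambda$, $w(m)\le KN$ and $m\ne k_x-k_y$;*
- (c) *if $X=-X$, then $k_{-x}=-k_x$.*

*Proof.* The function
$$\rho(t,m)=\max\{w(m),\,L|t-m\cdot\omega|\}$$
is even and subadditive on $\mathbb R\times\Lambda$. Moreover,
$$\rho(0,m)>2K^{n^2}\qquad(m\ne0). \tag{3}$$
Indeed, if $w(m)\le2K^{n^2}$ then $|qm|\le K^{\sigma(n^2+2)}$, and the Diophantine condition gives $L|m\cdot\omega|\ge K^{b-2-\sigma\tau(n^2+2)}\ge K^{n^2+1}$.

There are fewer than $n^2$ numbers $\min_m\rho(x-y,m)$ with $x\neq y$ in $X$. So one of the intervals $(K^i,K^{i+1}]$, $0\le i<n^2$, contains none of them. Call it $(N,KN]$.

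Write $x\sim y$ if $\rho(x-y,m)\le KN$ for some $m\in\Lambda$. By (3) and subadditivity this $m$ is unique; call it $m_{xy}$. By the choice of $N$, we have in fact $\rho(x-y,m_{xy})\le N$. Hence $x\sim y\sim z$ implies
$$\rho(x-z,\,m_{xy}+m_{yz})\le2N\le KN.$$
Thus $\sim$ is an equivalence relation, and $m_{xz}=m_{xy}+m_{yz}$ within each class.

Let $x_-$ and $x_+$ be the least and greatest elements of the class of $x$, and put
$$k_x=\tfrac12\,(m_{xx_-}+m_{xx_+}).$$
Then (a) follows from $\rho(x-x_\pm,m_{xx_\pm})\le N\le L$. If $x\sim y$, then $k_x-k_y=m_{xy}$. So $m\ne k_x-k_y$ forces $\rho(x-y,m)>KN$, which gives (b). If $X=-X$, negation permutes the classes and reverses the order, and $m_{-x,-y}=-m_{xy}$. This gives (c). ∎

## 4. The step

**Proposition.** *Let $K^{-1/2}\le s\le r$ and $s'=s-K^{-1/2}$. Let $S$ be a twist of period $q\le K$. Let $A\in\mathfrak g$ and $F:\mathbb R^d\to\mathfrak g$ be $S$-periodic, with*
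$$\|A\|\le K,\qquad|F|_s\le K^{-a}.$$
*Then there are a twist $S'$ of period $2q$, a map $B:\mathbb R^d\to G$ with $B^{\pm1}$ regular, and $S'$-periodic $A'\in\mathfrak g$ and $F':\mathbb R^d\to\mathfrak g$, such that $(A+F)^B=A'+F'$ and*
$$B(\theta+p)=S_p^{-1}B(\theta)S'_p\qquad(p\in\mathbb Z^d), \tag{4}$$
$$\|A'\|\le K^a,\qquad |B|_{s'}\,|B^{-1}|_{s'}\,|F'|_{s'}\le K^{-a^2}|F|_s. \tag{5}$$
*For $O(n)$ and $U(n)$, the same holds with the bounds on $\|A\|$ and $\|A'\|$ both deleted.*

*Proof.* We take $B=e^Y\Phi$. The factor $e^Y$ removes the non-resonant Fourier modes with $w(m)\le KN$, and the rotation $\Phi$ makes the resonant ones constant.

**1. The rotation.** Let $X=\{\operatorname{Im}\lambda/2\pi:\lambda\in\operatorname{spec}A\}$. Let $E_x$ be the sum of the generalized eigenspaces of $A$ with $\operatorname{Im}\lambda=2\pi x$. Since $h(Au,v)=-h(u,Av)$, the generalized eigenspaces of $\lambda$ and $\mu$ are $h$-orthogonal unless $\mu=-\bar\lambda$. So the $E_x$ are $h$-orthogonal. If $G$ is real, then $X=-X$ and $\overline{E_x}=E_{-x}$.

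Take $\Lambda$, $N$ and $k_x$ from Lemma 2. Lemma 1 gives the $G$-valued homomorphism
$$\Phi=\sum_k e_kP_k,$$
where $k$ runs over the distinct values of $k_x$, and $P_k$ is the spectral projection of $A$ onto $\bigoplus_{k_x=k}E_x$. The $P_k$ commute with every $S_p$, because $A$ does. If $\lambda$ and $\mu$ are eigenvalues of $A$ on the ranges of $P_k$ and $P_l$ respectively, Lemma 2(b) gives
$$|2\pi i\,m\cdot\omega-(\lambda-\mu)|\ge1/L\qquad(m\in\Lambda,\ w(m)\le KN,\ m\ne k-l). \tag{6}$$

We use the following bound twice. If $M$ acts on a Hermitian space of dimension $\nu\le n^2$, with $\|M\|\le2K$ and $\operatorname{dist}(z,\operatorname{spec}M)\ge1/L$, then
$$\|(z-M)^{-1}\|\le\nu L(4KL)^{\nu-1}\le L^{2\nu}. \tag{7}$$
To see this, write $M=\Delta+M_0$ in an orthonormal basis, with $\Delta$ diagonal and $M_0$ strictly triangular. Then $\|M_0\|\le4K$ and $(z-M)^{-1}=\sum_{j<\nu}\big((z-\Delta)^{-1}M_0\big)^j(z-\Delta)^{-1}$.

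Let $g$ be the characteristic polynomial of $A$ on $\ker P_k$. Then $P_k=\big(g(A)|_{\operatorname{ran}P_k}\big)^{-1}g(A)$. By (6) with $m=0$, the bound (7) applies on $\operatorname{ran}P_k$ to each linear factor of $g(A)$. Hence
$$\sum_k\|P_k\|\le n\,(2KL^{2n})^{n-1}\le\sqrt C,\qquad\text{and so}\qquad|\Phi^{\pm1}|_t\le Ce^{2tN}\quad(t\ge0). \tag{8}$$

**2. The linear equation.** Let $\mathcal B$ be the real Banach space of $S$-periodic $\mathfrak g$-valued maps with finite norm $|\cdot|_s$. Let $T$ be Fourier truncation to $w(m)\le KN$. Define the projection onto the non-resonant modes by
$$\Pi f=\sum_{w(m)\le KN}\ \sum_{k-l\ne m}P_k\hat f(m)P_l\,e_m .$$
By (8), $|\Pi f|_s\le C|f|_s$. Since $w(k-l)\le4N\le KN$, we also have
$$\Pi f=Tf-\Phi\,\langle\Phi^{-1}f\Phi\rangle\,\Phi^{-1}, \tag{9}$$
where $\langle\cdot\rangle$ denotes the mean.

The operator $T$ is convolution with a real kernel, so $Tf$ is $\mathfrak g$-valued. By (9), so is $\Pi f$. Both operators commute with translations and with conjugation by $S_p$. Hence both preserve $\mathcal B$.

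The derivation $D=\partial_\omega-\operatorname{ad}A$ commutes with $\Pi$ and preserves the finite-dimensional space $V=\Pi\mathcal B$. The $m$-th Fourier coefficient of an element of $V$ lies in $\bigoplus_{k-l\ne m}P_k\,\mathfrak{gl}(n,\mathbb C)\,P_l$, and $D$ acts on it as $2\pi i\,m\cdot\omega-\operatorname{ad}A$. The eigenvalues of this operator are among the numbers bounded below in (6). Apply (7) in the Hilbert–Schmidt norm, which is within a factor $\sqrt n$ of $\|\cdot\|$. It follows that $D$ is invertible on $V$, with
$$|D^{-1}U|_s\le\sqrt{nC}\,|U|_s\le C|U|_s. \tag{10}$$

**3. The nonlinear equation.** Put $\eta=|F|_s\le C^{-4}$. For $U\in V$ let $Y=D^{-1}U$. Since $D$ is a derivation, Duhamel's formula gives $e^{-Y}D(e^Y)=\int_0^1e^{-t\operatorname{ad}Y}U\,dt$. Therefore $(A+F)^{e^Y}=A+R$, where
$$R=e^{-Y}Fe^Y-e^{-Y}D(e^Y)=F-U+Q(U),$$
$$Q(U)=(e^{-\operatorname{ad}Y}-1)F-\int_0^1(e^{-t\operatorname{ad}Y}-1)U\,dt\ \in\mathcal B .$$

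On the ball $|U|_s\le2C\eta$ of $V$, the operator $\operatorname{ad}Y$ on $\mathcal B$ has norm at most $2C|U|_s\le4C^2\eta\le\frac12$. The exponential is $2$-Lipschitz on operators of norm at most $\frac12$. So on this ball $Q$ has Lipschitz constant at most
$$4C\eta+8C^2\eta+8C^2\eta\le\frac1{2C}.$$
Since $Q(0)=0$, the map $U\mapsto\Pi(F+Q(U))$ sends the ball into itself and is a $\frac12$-contraction. At its fixed point,
$$\Pi R=0,\qquad|R|_s\le4C\eta,\qquad|e^{\pm Y}|_s\le2 .$$

**4. The new system.** Put $B=e^Y\Phi$. The maps $B^{\pm1}$ are regular, because $Y$ and $\Phi^{\pm1}$ are trigonometric polynomials. By (9), the equation $\Pi R=0$ says that $\Phi^{-1}(TR)\Phi$ is the constant $\langle\Phi^{-1}R\Phi\rangle$. Hence $(A+F)^B=A'+F'$, with
$$A'=A-\partial_\omega\Phi(0)+\langle\Phi^{-1}R\Phi\rangle,\qquad F'=\Phi^{-1}(R-TR)\Phi .$$
Lemma 2(a) and (8) give
$$\|A'\|\le K+2\pi(1+K)C+4C^3\eta\le C^4=K^a.$$
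Since $s-s'=K^{-1/2}$, the tail satisfies $|R-TR|_{s'}\le e^{-\sqrt K\,N}|R|_s$. By (8), (2) and $N\ge1$,
$$|B|_{s'}|B^{-1}|_{s'}\cdot|F'|_{s'}\le 4C^2e^{4rN}\cdot4C^3e^{(4r-\sqrt K)N}\eta\le K^{2a}e^{(8r-\sqrt K)N}\eta\le K^{-a^2}\eta. \tag{11}$$
This proves (5).

Put $S'_p=S_p\Phi(p)$. This is a twist of period $2q$, since $\Phi$ commutes with $S$ and $k_x\in\frac12\Lambda$. We have $\Phi(\theta+p)=S_p^{-1}\Phi(\theta)S'_p$. As $Y$ and $R-TR$ are $S$-periodic, this gives (4) and shows that $F'$ is $S'$-periodic. By (4), $(A+F)^B$ is $S'$-periodic, and hence so is $A'$.

Finally, the hypothesis $\|A\|\le K$ was used only for (8), (10) and the bound on $A'$. For $O(n)$ and $U(n)$, both $A$ and $\operatorname{ad}A$ are skew-Hermitian. Then $\|P_k\|=1$, and the inverses in part 2 have norm at most $L$ for the Hilbert–Schmidt product. So (8) and (10) hold for every $A$. ∎

## 5. Proof of the Theorem

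**Iteration.** Put
$$K_j=K_0^{a^j},\qquad s_0=\frac{r+r'}2,\qquad s_{j+1}=s_j-K_j^{-1/2},$$
where $K_0\ge\max(K_*,\|A\|)$ is so large that $s_j\ge r'$ for all $j$. For $O(n)$ and $U(n)$, omit the condition $K_0\ge\|A\|$. By (1), we can choose $\varepsilon_0\in(0,1)$ so that $\|F\|_r\le\varepsilon_0$ implies $|F|_{s_0}\le K_0^{-a}$.

Start from $A_0=A$, $F_0=F$ and the trivial twist. Apply the Proposition repeatedly with $(K,s,q)=(K_j,s_j,2^j)$, obtaining
$$(A_j+F_j)^{B_j}=A_{j+1}+F_{j+1}.$$
The hypotheses persist by (5), since $K_j^a=K_{j+1}$, $K_j^{-a^2}=K_{j+1}^{-a}$ and $|B|_{s'}|B^{-1}|_{s'}\ge1$.

Let $W_j=B_0\cdots B_{j-1}$. Chaining the inequalities (5) gives
$$|W_jF_jW_j^{-1}|_{r'}\le|F|_{s_0}\prod_{i<j}K_i^{-a^2}\le2^{-j}.$$
Fix $j$ with $2^{-j}\le\varepsilon$, and define
$$H=A+F-W_jF_jW_j^{-1}.$$
Then $H$ is $\mathfrak g$-valued, and $\|A+F-H\|_{r'}\le\varepsilon$ by (1). Also $H^{W_j}=A_j$, which shows in particular that $H$ is regular.

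Let $S$ be the twist reached after $j$ steps. By (4),
$$W_j(\theta+p)=W_j(\theta)S_p\qquad(p\in\mathbb Z^d). \tag{12}$$
Since $F_j$ is $S$-periodic, $H$ is $\mathbb Z^d$-periodic.

**Restoring the period.** The $S_p$ form a finite abelian subgroup of $G$. So $\mathbb C^n=\bigoplus E_\chi$, over finitely many $\chi\in\mathbb R^d/\mathbb Z^d$, where $S_p$ acts on $E_\chi$ as $e^{2\pi i\,\chi\cdot p}$. These spaces are $h$-orthogonal because the $S_p$ preserve $h$. They are preserved by $A_j$, which commutes with $S$. If $G$ is real, then $\overline{E_\chi}=E_{-\chi}$.

Choose $k_\chi\in[-\frac12,\frac12]^d$ as follows.

- For $GL(n,\mathbb C)$ and $U(n)$, let $k_\chi$ be any representative of $\chi$.
- For real $G$, let $k_\chi=0$ if $2\chi=0$. For each remaining pair $\{\chi,-\chi\}$, choose opposite representatives.

Lemma 1 gives a homomorphism $\Psi:\mathbb R^d\to G$. It satisfies $\Psi(p)=S_p$ for all $p\in\mathbb Z^d$ in the first case, and for all $p\in2\mathbb Z^d$ in the second. By (12), the map
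$$W=W_j\Psi^{-1}$$
is defined on $\mathbb T^d$ in the first case and on $2\mathbb T^d$ in the second. The $k_\chi$ are rational, so $W^{\pm1}$ are regular. By (1), $\|H\|_r$ and $\|W^{\pm1}\|_r$ are finite. Finally, $H^W=A_j^{\Psi^{-1}}$ is constant by Lemma 1. ∎

**Remark (size of the conjugacy).** The same proof shows that $W$ conjugates $A+F$ arbitrarily close to a constant. Write $\gamma(B)=|B|_{r'}|B^{-1}|_{r'}$ and fix $\ell\ge1$. The two factors in (11) give $\gamma(B_j)^\ell|F_{j+1}|_{s_{j+1}}\le\frac12|F_j|_{s_j}$ for all large $j$. Hence $\gamma(W_j)^\ell|F_j|_{r'}\to0$.

By (12), $\|S_p\|\le\gamma(W_j)$. The projections onto the $E_\chi$ are averages of the matrices $e^{-2\pi i\,\chi\cdot p}S_p$, so $|\Psi^{\pm1}|_{r'}=O(\gamma(W_j))$. Therefore $\gamma(W)^\ell\,|A+F-H|_{r'}\to0$ as $j\to\infty$, for every $\ell$. Taking $\ell=1$ gives $|(A+F)^W-H^W|_{r'}\to0$.
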